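\documentclass[leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem*{theo}{Theorem}
\newtheorem*{fact}{Fact}
\newtheorem{ass}{Assertion}[section]
\newtheorem{cor}[ass]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\newtheorem{rem}[ass]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\cm}{cm}
\DeclareMathOperator{\mcm}{mcm}

\begin{document}

\title{A telescoping proof of Saito's inversion formula\\
for the growth function of a monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $M$ be a cancellative monoid with a discrete degree map. Saito showed that
its growth function satisfies
\[
P_{M,\deg}(t)\cdot N_{M,\deg}(t)=1,
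\]
where $N_{M,\deg}(t)$ is a signed sum over towers of minimal common multiples.
We give a short proof. The towers which contribute to a given element of $M$
form a finite tree, and their contributions telescope to the sign of its root.
Only left cancellation is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a cancellative monoid, let $Q$ be the poset obtained from $M$ by
identifying elements which divide each other on the left, and let $\deg$ be a
discrete degree map (see \S2 and \S4). We are concerned with the reciprocal of
the growth function
\[
P_{M,\deg}(t)=\sum_{u\in Q}t^{\deg(u)}.
\]
It can be written in terms of the M\"obius function of $Q$. This idea goes back
to Cartier and Foata \cite{CF}; see also \cite{H} and \cite[Remark 2.2]{S2}.
The further problem is to express it by common multiples, starting from the set
$I_0$ of minimal elements of $Q\setminus\{1\}$.

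Consider first the classical case, in which every $J\subset I_0$ with a common
multiple has a least one, $\Delta_J$. The reciprocal is then
$\sum_J(-1)^{\#J}t^{\deg(\Delta_J)}$ (see \cite{D,AN,S1} for various classes of
monoids, and \cite[\S2]{FG} for an exposition). The reason is that
$\Delta_J$ divides a given $u\ne1$ exactly when $J$ lies in the non-empty set of
divisors of $u$ in $I_0$, and a non-empty finite set has as many even subsets as
odd ones. This is the usual proof of Rota's crosscut theorem for atoms \cite{R}.
Albenque and Nadeau \cite{AN} likewise prove their formula at the level of
individual elements.

Saito \cite{S2} removed the hypothesis on least common multiples. He replaced
subsets of $I_0$ by \emph{towers} $T=(I_0,J_1,\dots,J_n)$, in which each stage
after the first consists of minimal common multiples of the stage before. A
tower has a sign $\e(T)$ and a top set $|T|\subset Q$ (see \S3), and his main
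theorem reads
\[
P_{M,\deg}(t)\cdot N_{M,\deg}(t)=1,\qquad
N_{M,\deg}(t)=1+\sum_T\e(T)\sum_{\Delta\in|T|}t^{\deg(\Delta)}.
\]
Ishibe \cite{I} has computed $N_{M,\deg}(t)$ in examples with towers of
unbounded height.

The only earlier proof of this theorem that we know is Saito's. It fixes a
degree $d$ and counts the elements of that degree by an $n$-fold nested
inclusion-exclusion. It then shows by degree estimates that the expansion
stabilizes for large $n$, and matches the surviving indices with towers padded
by singletons \cite[Assertions 5.1, 5.2]{S2}. The convergence of
$N_{M,\deg}(t)$ is proved separately, by a degree estimate and an induction on
the height \cite[Assertions 4.1, 4.4]{S2}.

Our aim is to show that the nested expansion, its stabilization, the matching
and the estimates can all be dropped. We fix an element $u\neq1$ instead of a
degree. The towers whose top set contains a divisor of $u$ form a finite tree.
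If the top set of $T$ contains $k$ such divisors, then the identity $(1-1)^k=0$
says that
\[
k\,\e(T)=\e(T)-(\text{sum of the signs of the successors of $T$ in this tree}).
\]
When we add these equations over the tree, only the sign $-1$ of the root is
left on the right. This is the inversion formula at $u$.

The definitions below are Saito's, and the two elementary observations
\eqref{eq:mcm} and \eqref{eq:shift} also occur in his proof. Fixing $u$ and using
$(1-1)^k=0$ are taken from the classical argument above. What we add is the
telescoping over the tree of $u$. No result from the literature is assumed.

The paper is arranged as follows. We set up notation for divisibility in \S2,
describe the tree of an element in \S3, and define the two series in \S4. The
theorem is proved in \S5, which ends with two by-products and two examples.

\section{Divisors and minimal common multiples}

\begin{definition}
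Let $M$ be a monoid.

1. $M$ is \emph{left cancellative} if $ax=ay$ implies $x=y$ for all
$a,x,y\in M$. Every cancellative monoid has this property.

2. We write $a\mid_l b$ if $b\in aM$, and $a\sim b$ if $a\mid_l b$ and
$b\mid_l a$. The class of $a$ in $Q:=M/{\sim}$ is written $[a]$.
\end{definition}

The relation $\mid_l$ induces a partial order $\le$ on $Q$, with least element
$1:=[1]$. If $v\le u$, we call $v$ a \emph{divisor} of $u$. For $X\subset Q$,
let $\min(X)$ be the set of minimal elements of $X$. For $J\subset Q$, put
\[
\cm(J):=\{u\in Q\mid j\le u\text{ for all }j\in J\},\qquad
\mcm(J):=\min(\cm(J)).
\]
In this section and the next we assume the following condition. It holds
whenever $M$ has a discrete degree map (\S4).

\medskip
\noindent
{\bf Finiteness condition.} Every element of $Q$ has finitely many divisors.

\begin{fact}
If $u\in X\subset Q$, then $\min(X)$ contains a divisor of $u$.
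\end{fact}

Indeed, any minimal element of the finite non-empty set $\{v\in X\mid v\le u\}$
will do. Applying this to $X=\cm(J)$, and using transitivity for the other
direction, we get
\begin{equation}\label{eq:mcm}
\mcm(J)\text{ contains a divisor of }u
\iff J\text{ consists of divisors of }u.
\end{equation}

\section{Towers below an element}

Put $I_0:=\min(Q\setminus\{1\})$.\footnote{We allow $I_0=\emptyset$. This happens
only if $Q=\{1\}$, and then both series of \S4 equal $1$.}

\begin{definition}
A \emph{tower} of \emph{height} $n\ge0$ is a sequence $T=(I_0,J_1,\dots,J_n)$ of
subsets of $Q$ such that
\[
J_i\subset I_{i-1},\qquad \#J_i\ge2,\qquad I_i:=\mcm(J_i)\ne\emptyset
\qquad(1\le i\le n).
\]
Each \emph{stage} $J_i$ is finite, since it has a common multiple. The
\emph{top set} and the \emph{sign} of $T$ are
\[
|T|:=I_n,\qquad \e(T):=(-1)^{\#J_1+\dots+\#J_n-n+1}.
\]
We write $\T$ for the set of all towers; it is $\mathrm{Tmcm}(M,I_0)$ in
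\cite{S2}.
\end{definition}

The only tower of height $0$ is the \emph{root} $T_0=(I_0)$. Every other tower
is, in exactly one way, a \emph{successor} $(T,J)$, obtained by appending a stage
$J$ to a tower $T$. We have
\begin{equation}\label{eq:sign}
\e(T_0)=-1,\qquad \e(T,J)=-(-1)^{\#J}\e(T).
\end{equation}

\begin{definition}
For $u\in Q$, put
\[
|T|_u:=\{\Delta\in|T|\mid\Delta\le u\},\qquad
\T_u:=\{T\in\T\mid |T|_u\ne\emptyset\}.
\]
\end{definition}

The next statement says that $\T_u$ is a finite rooted tree when $u\ne1$.

\begin{ass}\label{ass:tree}
{\rm i)} We have $\T_1=\emptyset$, and $T_0\in\T_u$ for $u\ne1$.

{\rm ii)} The towers of positive height in $\T_u$ are exactly the sequences
$(T,J)$ with $T\in\T_u$, $J\subset|T|_u$ and $\#J\ge2$.

{\rm iii)} The set $\T_u$ is finite.
\end{ass}

\begin{proof}
i) Every element of a top set has a divisor in $I_0$, so it is not $1$. The
second claim is the Fact for $X=Q\setminus\{1\}$.

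ii) Let $T\in\T$, $J\subset|T|$ and $\#J\ge2$. Then $(T,J)$ is a tower in $\T_u$
if and only if $\mcm(J)$ contains a divisor of $u$. By \eqref{eq:mcm} this means
$J\subset|T|_u$, which in turn forces $T\in\T_u$.

iii) Let $(I_0,J_1,\dots,J_n)\in\T_u$. By ii), every stage lies in the finite set
of divisors of $u$, so it suffices to bound $n$. A stage has at least two
elements, and they are pairwise incomparable, so none of them is a common
multiple of the stage. Any choice of $j_i\in J_i$ therefore gives
$j_1<\dots<j_n\le u$. Hence $n$ is at most the number of divisors of $u$.
\end{proof}

\section{Generating functions $P_{M,\deg}(t)$ and $N_{M,\deg}(t)$}

\begin{definition}
A map $\deg:M\to\R_{\ge0}$ is a \emph{discrete degree map} if

i) $\deg(a)=0$ exactly when $a\sim1$,

ii) $\deg(ab)=\deg(a)+\deg(b)$ for all $a,b\in M$,

iii) for each $r>0$, only finitely many $u\in Q$ have $\deg(u)\le r$.
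\end{definition}

By ii), $a\mid_l b$ implies $\deg(a)\le\deg(b)$. So $\deg$ is well defined and
order preserving on $Q$, and iii) implies the Finiteness condition of \S2.

Let $R_\Z$ be the commutative ring of formal sums $\sum_{d\in\R_{\ge0}}a_dt^d$,
with $a_d\in\Z$, in which only finitely many non-zero terms have exponent below
any given bound. The \emph{growth function} and the \emph{skew growth function}
are
\[
P_{M,\deg}(t):=\sum_{u\in Q}t^{\deg(u)},\qquad
N_{M,\deg}(t):=1+\sum_{T\in\T}\e(T)\sum_{\Delta\in|T|}t^{\deg(\Delta)}.
\]
The first lies in $R_\Z$ by iii). By iii) and Assertion \ref{ass:tree} iii), for
each $r$ the set
\begin{equation}\label{eq:finite}
\{(u,T,\Delta)\mid \deg(u)\le r,\ T\in\T_u,\ \Delta\in|T|_u\}
\quad\text{is finite.}
\end{equation}
Looking at the triples with $u=\Delta$, we see that the second lies in $R_\Z$ as
well.

\section{Inversion formula by telescoping}

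We now prove the main theorem of \cite[\S5]{S2}, assuming cancellation on the
left only.

\begin{theo}
For a left cancellative monoid $M$ with a discrete degree map, the identity
\[
P_{M,\deg}(t)\cdot N_{M,\deg}(t)=1\tag{$*$}
\]
holds in $R_\Z$.
\end{theo}

\begin{proof}
Let $\Delta=[a]\in Q$. By left cancellation, $ax\mid_l ay$ if and only if
$x\mid_l y$. So $[x]\mapsto[ax]$ is a well-defined bijection from $Q$ onto
$\{u\in Q\mid u\ge\Delta\}$, and
\begin{equation}\label{eq:shift}
t^{\deg(\Delta)}P_{M,\deg}(t)=\sum_{u\ge\Delta}t^{\deg(u)}.
\end{equation}
We multiply out and collect the terms belonging to each $u$, as
\eqref{eq:finite} allows:
\[
P_{M,\deg}(t)\,N_{M,\deg}(t)=\sum_{u\in Q}c(u)\,t^{\deg(u)},\qquad
c(u):=1+\sum_{T\in\T_u}\e(T)\,\#|T|_u .
\]
Since $\T_1=\emptyset$, we have $c(1)=1$. It remains to show that $c(u)=0$ for
$u\ne1$.

Let $T\in\T_u$. The set $|T|_u$ is finite and non-empty, so
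$\sum_{J\subset|T|_u}(-1)^{\#J}=0$. Multiply this by $\e(T)$ and separate the
subsets of size $0$, of size $1$ and of size at least $2$. By \eqref{eq:sign},
the result is
\[
\e(T)\,\#|T|_u\ =\ \e(T)-\sum_{J\subset|T|_u,\ \#J\ge2}\e(T,J).\tag{$**$}
\]
Now add $(**)$ over the finite set $\T_u$. By Assertion \ref{ass:tree} i) and
ii), $T_0$ belongs to $\T_u$, and $(T,J)$ runs exactly once through all the other
members of $\T_u$. Therefore
\[
c(u)=1+\sum_{T\in\T_u}\e(T)-\sum_{T'\in\T_u\setminus\{T_0\}}\e(T')
=1+\e(T_0)=0.\qedhere
\]
\end{proof}

Recall that the M\"obius function $\mu=\mu_Q(1,\cdot)$ is the unique function on
$Q$ with $\mu(1)=1$ and $\sum_{\Delta\le u}\mu(\Delta)=0$ for all $u\ne1$.

\begin{cor}
For every $\Delta\ne1$ in $Q$, we have
\[
\mu(\Delta)=\sum_{T\in\T,\ \Delta\in|T|}\e(T).
\]
\end{cor}

\begin{proof}
Call the right side $\nu(\Delta)$, and put $\nu(1):=1$. Then
$\sum_{\Delta\le u}\nu(\Delta)=c(u)=0$ for $u\ne1$.
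\end{proof}

The evaluation of $c(u)$ used only the order on $Q$. So the corollary holds in
every poset which has a least element and satisfies the Finiteness condition.
For a finite lattice it is the crosscut theorem for atoms \cite{R}.

\begin{rem}
The proof also gives the degree-free, ``motivic'' form of $(*)$ stated in
\cite[Remark 5.4]{S2}. Choose a representative $\hat\Delta\in M$ of each
$\Delta\in Q$, and let $M$ act on $Q$ by $a\cdot[x]=[ax]$. Then, in
$\prod_{u\in Q}\Z u$,
\[
\Bigl(1+\sum_{T\in\T}\e(T)\sum_{\Delta\in|T|}\hat\Delta\Bigr)\cdot
\sum_{v\in Q}v=[1].
\]
Indeed, the bijection behind \eqref{eq:shift} shows that the coefficient of $u$
on the left is $c(u)$.
\end{rem}

\begin{example}
We describe the tree $\T_u$ for two monoids treated in \cite[\S5]{S2}.

\smallskip
\noindent
{\bf 1.} Let $M=\Z_{>0}$ under multiplication, with $\deg=\log$, and let $u>1$
have $k$ distinct prime factors. The root contributes $-k$ to $c(u)$. It has one
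successor in $\T_u$ for each set $J$ of at least two of these primes. That
successor is a leaf and contributes $(-1)^{\#J}$. Thus $c(u)=(1-1)^k$, and the
proof reduces to the classical argument of \S1.

\smallskip
\noindent
{\bf 2.} Let $M=\langle a,b\mid a^2=b^2,\ ab=ba\rangle$, with
$\deg(a)=\deg(b)=1$. For $d\ge1$, the set $L_d$ of elements of degree $d$ has two
members, and $\mcm(L_d)=L_{d+1}$. So there is one tower of each height $n$, with
top set $L_{n+1}$ and sign $(-1)^{n+1}$. For $u\in L_d$, the tree $\T_u$ is the
path formed by the towers of height less than $d$. The top set of the last one
contains one divisor of $u$, and each of the others contains two. For $d=4$, for
instance, the sum of the equations $(**)$ reads
\[
-2+2-2+1=(-1-1)+(1+1)+(-1-1)+1=-1.
\]
Here $P_{M,\deg}(t)=(1+t)/(1-t)$ and
$N_{M,\deg}(t)=1+2\sum_{d\ge1}(-t)^d=(1-t)/(1+t)$.
\end{example}

\end{document}
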